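\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\renewcommand{\lg}{\log_2}
\DeclareMathOperator{\CAN}{CAN}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\title{Asymptotically Perfect Covering Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $N \times k$ array over $v$ symbols is a covering array of strength $t$ if every choice of $t$ columns displays all $v^t$ sequences of symbols, and $\CAN(t,k,v)$ is the least possible number $N$ of rows. Trivially $\CAN(t,k,v) \ge v^t$, and equality is impossible once $k \ge v+t$. For $k = v^C$, the best known constructions use a multiple of $v^t$ rows that grows with both $C$ and $t$.

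We prove that the trivial bound is asymptotically correct even for almost exponentially many columns: for fixed $t \ge 2$ and $\eps > 0$, we have $\CAN(t,k,v) = (1+o(1))v^t$ whenever $k \le 2^{v^{1-\eps}}$. This range is nearly best possible, as we also show that the conclusion fails for $k \ge 2^{\delta v}$, for any fixed $\delta > 0$. The construction is deterministic and works for all large $v$. Its main ingredient is a family of hash functions whose collisions can be located by a small number of linear maps.
\end{abstract}

\section{Introduction} \label{sec:intro}

A covering array is a list of experiments in which, for any $t$ factors, every combination of their levels is tried at least once. The central problem is to determine how short such a list can be, and the most one could hope for is that almost no combination need be tried twice. In this paper we show that this can be achieved over large alphabets, even when the number of factors is almost exponential in the number of levels. We recall the earlier work on the problem before stating our results.

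\subsection{Background and previous results} \label{subsec:background}

\begin{defi}[Covering arrays]
Let $k \ge t \ge 2$, and let $\Sigma$ be a set of $v \ge 2$ symbols. An array in $\Sigma^{N \times k}$ is an \emph{$(N;t,k,v)$-covering array} if its restriction to any $t$ columns contains each element of $\Sigma^t$ as a row. We write $\CAN(t,k,v)$ for the least $N$ for which there is such an array.
\end{defi}

By deleting columns or merging symbols, one sees that $\CAN(t,k,v)$ is non-decreasing in $k$ and in $v$. If we keep only the rows that contain the rarest symbol of some column, and delete that column, we obtain a covering array of strength one less. Repeating this gives
\begin{equation} \label{eq:derive}
\CAN(t,k,v) \ge v^{t-2} \CAN(2,k-t+2,v).
\end{equation}

Every covering array has at least $v^t$ rows. Those with exactly $v^t$ rows are the orthogonal arrays of index one, and they cannot have many columns.

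\begin{thm}[Bush~\cite{Bush}, 1952] \label{thm:bush}
If $v$ is a prime power and $t \le k \le v+1$, then $\CAN(t,k,v) = v^t$. For any $v$, if $k \ge v+t$, then $\CAN(t,k,v) > v^t$.
\end{thm}

Fix $t$, and call a sequence of covering arrays with $v \to \infty$ \emph{asymptotically perfect} if they have $(1+o(1))v^t$ rows. For covering designs, the existence of asymptotically perfect examples was the Erd\H{o}s--Hanani conjecture, proved by R\"odl~\cite{Rodl}. For covering arrays, Theorem~\ref{thm:bush} and the density of the primes provide examples with $k \le (1+o(1))v$, as does Colbourn's projection construction~\cite{Col08} in strength two. We know of no earlier examples with, say, $k = 2v$.

For larger $k$, Godbole, Skipper and Sunley~\cite{GSS} obtained the bound $O(t v^t \lg k)$ from uniformly random arrays. Das and M\'esz\'aros~\cite{DM} gained a factor of order $\lg v$ by stacking random copies of a linear algebraic array with $v^t$ rows. A similar bound is due to Colbourn, Lanus and Sarkar~\cite{CLS}, in the language of the covering perfect hash families of~\cite{SMC}.

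\begin{thm}[Das--M\'esz\'aros~\cite{DM}, 2017] \label{thm:DM}
For $k \ge t \ge 2$ and a prime power $v$,
\[ \CAN(t,k,v) \le \ceil{\frac{(t-1)\lg k + \lg (et)}{2 \lg v - \lg (v+1)}} v^t. \]
\end{thm}

Much attention has been given to the case where $k$ is polynomial in $v$. Raaphorst, Moura and Stevens~\cite{RMS} showed that $\CAN(3,v^2+v+1,v) \le 2v^3-1$ for prime powers $v$, and a recent construction handles all strengths and all integer exponents.

\begin{thm}[Shokri--Moura--Stevens~\cite{SMS}, 2026] \label{thm:SMS}
Let $C \ge 1$ and $t \ge 2$ be integers, let $r = (C-1)(t-1)+1$, and let $v \ge \max\{r,t\}$ be a prime power. Then $\CAN(t,v^C+1,v) \le r(v^t-1)+1$.
\end{thm}

These algebraic constructions stack several blocks of about $v^t$ rows, so they cannot be asymptotically perfect. Das and M\'esz\'aros also proved that, for large $k$, any array with $v^t$ rows misses a proportion of order at least $1/v$ of the $t$-sets of columns. They observed that their optimal array must almost double in size before it covers one more $t$-set, and they asked how many extra rows are needed in general before the coverage can improve.

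Lower bounds for $k$ close to $v$ can be found in~\cite{KMNNOS,SMM}. For large $k$, Poljak and Tuza~\cite{PT} applied Bollob\'as's set-pair inequality in strength two, which with~\eqref{eq:derive} gives
\begin{equation} \label{eq:PT}
\CAN(t,k,v) \ge \tfrac12 v^{t-1} \lg (k-t+2).
\end{equation}
Gargano, K\"orner and Vaccaro~\cite{GKV} proved that this is asymptotically tight when $t = 2$, $v$ is fixed and $k \to \infty$. However, \eqref{eq:PT} improves on the trivial bound only when $k > 4^v$. The existence of asymptotically perfect covering arrays was thus undecided from $k = 2v$ up to $k = 4^v$.

\subsection{Our results} \label{subsec:results}

Our main theorem determines $\CAN(t,k,v)$ asymptotically in nearly all of this range. The alphabet size need not be a prime power.

\begin{thm} \label{thm:main}
Let $t \ge 2$ be fixed, and let $v \to \infty$.
\begin{enumerate}[(i)]
\item For every $\eps \in (0,1)$ there is a $c > 0$ such that, uniformly for $t \le k \le 2^{v^{1-\eps}}$,
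\[ \CAN(t,k,v) = \left( 1 + O\left( (\lg v)^{-c} \right) \right) v^t. \]
\item For every $C \ge 1$ there is a $c > 0$ such that, uniformly for $t \le k \le v^C$,
\[ \CAN(t,k,v) = v^t + O\left( v^{t-c} \right). \]
\end{enumerate}
\end{thm}

Thus the factors multiplying $v^t$ in Theorems~\ref{thm:DM} and~\ref{thm:SMS} can be replaced by $1+o(1)$ throughout this range. Put differently, an array with exactly $v^t$ rows needs an alphabet of size about $k$, while with a vanishing proportion of extra rows an alphabet of size $(\lg k)^{1+\eps}$ is enough. Our second result shows that the exponent $1-\eps$ in part (i) cannot be raised to $1$.

\begin{thm} \label{thm:lower}
For every $\delta > 0$ there is a $\gamma > 0$ with the following property. If $t \ge 2$, $v$ is sufficiently large in terms of $t$ and $\delta$, and $k \ge 2^{\delta v}$, then $\CAN(t,k,v) > (1+\gamma)v^t$.
\end{thm}

Together, these theorems show that the largest number of columns of an asymptotically perfect covering array is $2^{v^{1-o(1)}}$, for every fixed strength. Stacking our arrays gives a bound for all $k$, whose second term agrees with~\eqref{eq:PT} up to a factor $O(v^{\eps})$.

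\begin{cor} \label{cor:allk}
Fix $t \ge 2$ and $\eps \in (0,1)$. As $v \to \infty$, uniformly for $k \ge t$,
\[ \CAN(t,k,v) \le (1+o(1))v^t + O\left( v^{t-1+\eps} \lg k \right). \]
\end{cor}

The construction has the following outline. We cover the alphabet with blocks, so that almost every $t$-tuple of symbols lies in exactly one block. On each block we place a smaller covering array, which the columns access through a hash function $H_\omega$ that depends on the block. This uses about $v^t$ rows, and it succeeds unless two of the $t$ columns collide under the relevant hash function. These failures must be repaired with $o(v^t)$ further rows, although different sets of columns fail on different blocks. We therefore choose the hash functions so that the index $\omega$ of a collision can be computed from the difference of the two colliding columns. A repair row then finds the faulty block by itself, and so one row serves many blocks.

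\subsection{Organisation and notation} \label{subsec:organisation}

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. In Section~\ref{sec:tools} we build the two families of linear maps that we need, and in Section~\ref{sec:covering} we combine them to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:allk}. Section~\ref{sec:conclusion} discusses what remains open.

We write $[n] = \{1,\dots,n\}$. All vector spaces are finite. Unless another field is named, the words \emph{linear}, \emph{subspace} and \emph{dimension} refer to $\F_2$. The strength $t$ is fixed, and we set
\[ \rho(k,v) = \CAN(t,k,v)/v^t \ge 1. \]
Baker, Harman and Pintz~\cite{BHP} showed that $[x-x^{0.525},x]$ contains a prime for all large $x$. With Theorem~\ref{thm:bush} and monotonicity in $v$, this gives
\begin{equation} \label{eq:base}
\rho(k,v) = 1 + O(v^{-2/5}) \qquad \text{for } t \le k \le v.
\end{equation}

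\section{A general lower bound} \label{sec:lower}

In a covering array with few rows, no pair of symbols can appear very often in two given columns. We exploit this with an orthogonal representation in the style of Lov\'asz~\cite{Lovasz}. A similar restriction on sign vectors appears in Alon's work on neighbourly boxes~\cite{Alon}.

\begin{prop} \label{prop:lower}
Let $s \ge 0$ be an integer. If there is an $(N;2,k,v)$-covering array with $N \le v(v+s)$, then
\[ k \le \sum_{j=0}^{2s+4} \binom{2v+2s}{j}. \]
\end{prop}

\begin{proof}
For each column $x$, define $\sigma_x \in \{0,1,-1\}^N$ by replacing the two rarest symbols of $x$ with $1$ and $-1$, and all other symbols with $0$. The support of $\sigma_x$ has size at most $2N/v \le 2v+2s$.

Let $x \ne y$. Since every pair of symbols appears in these two columns, at least $2(v-2)$ rows $i$ have $\sigma_x(i) \ne 0$ and $\sigma_y(i) = 0$. Hence the supports of $\sigma_x$ and $\sigma_y$ share at most $2s+4$ rows. For the same reason, some row has $\sigma_x(i)\sigma_y(i) = -1$.

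Let $u_x$ be the real vector, indexed by the sets $I \subseteq [N]$ with $|I| \le 2s+4$, whose entries are $u_x(I) = \prod_{i \in I} \sigma_x(i)$. For $x \ne y$, every subset of the common support is among the indices, so
\[ \langle u_x,u_y \rangle = \prod_{i=1}^N \left( 1 + \sigma_x(i)\sigma_y(i) \right) = 0. \]
Every $u_x$ has $u_x(\emptyset) = 1$. Bessel's inequality, applied to the unit vector in that coordinate, gives $\sum_x \|u_x\|^{-2} \le 1$. As $\|u_x\|^2 \le \sum_{j=0}^{2s+4} \binom{2v+2s}{j}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\gamma \in (0,1/4)$ with $3\gamma \lg(3/\gamma) < \delta$, and suppose that $\CAN(t,k,v) \le (1+\gamma)v^t$. By~\eqref{eq:derive}, we may apply Proposition~\ref{prop:lower} with $k-t+2$ columns and $s = \ceil{\gamma v}$. For large $v$ we have $2v+2s \le 3v$ and $2s+4 \le 3\gamma v$, so
\[ k-t+2 \le \sum_{j \le 3\gamma v} \binom{3v}{j} \le \gamma^{-3\gamma v}(1+\gamma)^{3v} \le (3/\gamma)^{3\gamma v}. \]
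Hence $k < 2^{\delta v}$ when $v$ is large.
\end{proof}

\section{Two linear algebraic constructions} \label{sec:tools}

The repair rows will be assembled from two kinds of linear maps. Those of the first kind take prescribed values on any few vectors, at a cost only slightly above the trivial minimum. Those of the second kind locate collisions, and provide a saving that outweighs this cost.

\subsection{Interpolating families} \label{subsec:interpolate}

\begin{defi}
Let $V$ and $G$ be vector spaces, and let $r \ge 0$. Consider a set $\mc F$ of pairs $(g,\phi)$ of linear maps $g : V \to G$ and $\phi : V \to \F_2^r$. We say $\mc F$ is an \emph{$r$-interpolating family from $V$ to $G$} if, for every $r$-dimensional subspace $U \le V$ and every linear map $T : U \to G$, there is some $(g,\phi) \in \mc F$ such that $g|_U = T$ and $\phi|_U$ is injective. Let $I_r(V,G)$ be the least size of such a family.
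\end{defi}

Note that $I_0(V,G) = 1$, that $I_r(V,G) = 0$ if $r > \dim V$, and that $I_r(V,G)$ does not increase when $V$ is replaced by a subspace. The first lemma gives two ways of producing new families from old.

\begin{lemma} \label{lem:combine}
\begin{enumerate}[(i)]
\item We have $I_r(V,G' \times G) \le |G'|^r I_r(V,G)$.
\item Let $\pi : V \to V_1$ be linear, let $\mc F_1$ be $r_1$-interpolating from $V_1$ to $G$, and let $\mc F_2$ be $r_2$-interpolating from $V$ to $G$. Suppose that $U \le V$ has $\dim U = r_1+r_2$ and $\dim \pi(U) = r_1$, and that $T : U \to G$ is linear. Then there are $(g_1,\phi_1) \in \mc F_1$ and $(g_2,\phi_2) \in \mc F_2$ such that $g_1\pi + g_2$ agrees with $T$ on $U$, the map $\phi_1$ is injective on $\pi(U)$, and the map $(\phi_1\pi,\phi_2)$ is injective on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace each pair $(g,\phi)$ by the pairs $((A\phi,g),\phi)$, where $A$ ranges over the linear maps $\F_2^r \to G'$. If $\phi|_U$ is injective, then every linear map $U \to G'$ has the form $A\phi|_U$.

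For (ii), let $U' = U \cap \ker \pi$, which has dimension $r_2$. Choose $(g_2,\phi_2)$ so that $g_2 = T$ on $U'$ and $\phi_2$ is injective on $U'$. Then $T - g_2$ vanishes on $U'$, so on $U$ it equals $T_1\pi$ for some linear $T_1 : \pi(U) \to G$. Choose $(g_1,\phi_1)$ for the subspace $\pi(U)$ and the map $T_1$. A vector of $U$ killed by $\phi_1\pi$ lies in $U'$, and if it is also killed by $\phi_2$ then it is zero.
\end{proof}

The next lemma constructs small interpolating families. We look at the first position where a vector is non-zero, in an order that depends on the value we wish to produce. This idea comes from Gargano, K\"orner and Vaccaro~\cite{GKV}, who read a word from both of its ends. To obtain many orders at once, we use lattice points on a sphere, as Behrend~\cite{Behrend} did.

\begin{lemma} \label{lem:interpolate}
For every $t \ge 1$ and $\zeta \in (0,1]$ there is a constant $C$ such that
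\[ I_r(V,G) \le C n^{\zeta} |G|^r \]
whenever $n \ge 1$, $0 \le r \le t$ and $\dim V \le n \le |G|$.
\end{lemma}

\begin{proof}
We may assume that $r \ge 1$. Since $I_r(V,\{0\}) \le 2^{nr}$, Lemma~\ref{lem:combine}(i) also lets us assume that $n$ is large. Set $h = \ceil{3t/\zeta}$, $L = \lceil n^{1/h^2} \rceil$ and $P = [L]^h$.

The squared norms of the points of $P$ lie in $[hL^2]$, so at least $L^{h-2}/h$ of these points have the same norm. Let $D$ be the largest power of two that is at most $L^{h-2}/h$, and let $G_0$ be a vector space of size $D$. Choose distinct points $u_\psi \in P$, for $\psi \in G_0$, all of the same norm. Then
\begin{equation} \label{eq:sphere}
\langle u_\psi,u_{\psi'} \rangle < \langle u_\psi,u_\psi \rangle \qquad \text{for } \psi' \ne \psi.
\end{equation}
Put $B = 4(2L)^h/D$, so that $B \ge 4$ and $B = O(L^2)$.

Let $W_0 = \F_2$ and $W_J = (W_{J-1})^P$. We write $x \in W_J$ as $(x_\tau)_{\tau \in P}$, and set $x_\tau = 0$ for $\tau \in \mathbb{Z}^h \setminus P$. We claim that, for all $r \ge 1$ and $J \ge 0$,
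\begin{equation} \label{eq:claim}
I_r(W_J,G_0^J) \le E(r,J) := |P|^{r-1}(BD)^{rJ}.
\end{equation}
This implies the lemma. Indeed, $\dim W_h = L^{h^2} \ge n$ and $D^h \le L^{h(h-2)} \le n \le |G|$ for large $n$. We may therefore embed $V$ in $W_h$ and write $G = G' \times G_0^h$. Lemma~\ref{lem:combine}(i) then gives
\[ I_r(V,G) \le |P|^{r-1}B^{rh}|G|^r = O(L^{3th})|G|^r = O(n^\zeta)|G|^r. \]

We prove~\eqref{eq:claim} by induction on $J$, and for fixed $J$ by induction on $r$. The case $J = 0$ is trivial. For $J \ge 1$, let $U \le W_J$ have dimension $r$, and let $T = (T',T'') : U \to G_0 \times G_0^{J-1}$ be linear. Fix a non-zero $f \in U$, and put $\psi = T'(f)$. Among the $\tau \in P$ for which the map $x \mapsto x_\tau$ is non-zero on $U$, choose one that minimises $\langle u_\psi,\tau \rangle$. Let $\pi(x) = x_\tau$ and $r_1 = \dim \pi(U) \ge 1$. We give a list of pairs for each of two cases; neither list depends on $U$ or $T$.

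\medskip
\emph{Case 1: $r_1 < r$.} By induction and Lemma~\ref{lem:combine}(i), there is an $r_1$-interpolating family from $W_{J-1}$ to $G_0^J$ of size at most $D^{r_1}E(r_1,J-1)$. There is also an $(r-r_1)$-interpolating family from $W_J$ to $G_0^J$ of size at most $E(r-r_1,J)$. By Lemma~\ref{lem:combine}(ii), it suffices to list the pairs $(g_1\pi+g_2,(\phi_1\pi,\phi_2))$ formed from these families, for all $\tau$ and $r_1$. Their number is at most
\[ |P| \sum_{r_1=1}^{r-1} D^{r_1}E(r_1,J-1)E(r-r_1,J) = E(r,J)\sum_{r_1=1}^{r-1} B^{-r_1} \le \tfrac13 E(r,J). \]

\emph{Case 2: $r_1 = r$.} Fix a smallest $r$-interpolating family $\mc F$ from $W_{J-1}$ to $G_0^{J-1}$. For every $z \in P-P$, every $(\bar g,\bar\phi) \in \mc F$, every $i \in [r]$ and every non-injective linear map $A : \F_2^r \to G_0$, we list the pair $(g,\phi)$ given by
\begin{align*}
\phi(x) &= \sum_{\psi' \in G_0} \bar\phi(x_{z+u_{\psi'}}), \\
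g(x) &= \Bigg( A\phi(x) + \sum_{\psi' \in G_0} \bar\phi_i(x_{z+u_{\psi'}})\,\psi', \ \sum_{\psi' \in G_0} \bar g(x_{z+u_{\psi'}}) \Bigg),
\end{align*}
where $\bar\phi_i$ is the $i$th coordinate of $\bar\phi$. There are at most $2^rD^{r-1}$ choices for $A$, so the number of pairs is at most
\[ (2L)^h \cdot r2^rD^{r-1} \cdot E(r,J-1) = \frac{r2^r}{4B^{r-1}}E(r,J) \le \tfrac12 E(r,J). \]

To see that one of them works, take $z = \tau - u_\psi$. By~\eqref{eq:sphere} and the choice of $\tau$, we have $x_{z+u_{\psi'}} = 0$ for all $x \in U$ and $\psi' \ne \psi$. Hence, on $U$, we have $\phi = \bar\phi\pi$ and $g = (A\phi + \phi_i \psi, \bar g\pi)$. As $\pi$ is injective on $U$, we can choose $(\bar g,\bar\phi)$ so that $\bar g\pi = T''$ on $U$ and $\phi|_U$ is injective. Choose $i$ with $\phi_i(f) = 1$, and define $A$ by $A\phi(x) = T'(x) - \phi_i(x)\psi$ for $x \in U$. Then $A$ kills the non-zero vector $\phi(f)$, so it is an allowed choice, and $g|_U = T$.

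\medskip
The two lists together contain at most $E(r,J)$ pairs, which proves~\eqref{eq:claim}.
\end{proof}

\subsection{Locatable hash families} \label{subsec:locate}

We now turn to the hash functions that will be attached to the blocks.

\begin{defi}
Let $Q$ be a power of two. A family $(H_\omega)_{\omega \in \F_Q^d}$ of linear maps $V \to V'$ is \emph{$(\eta,\ell)$-locatable} if there is a set $\mc L$ of at most $\eta Q^d$ linear maps
\[ \Lambda = (\Lambda_0,\dots,\Lambda_d) : V \to (\F_Q^{\ell})^{d+1} \]
with the following property. Whenever $f \ne 0$ and $H_\omega(f) = 0$, there is some $\Lambda \in \mc L$ such that $\Lambda_0(f) \ne 0$ and $\Lambda_h(f) = \omega_h\Lambda_0(f)$ for all $h \in [d]$.
\end{defi}

For example, the maps $H_\omega(\alpha,\beta) = \alpha + \omega\beta$ from $\F_Q^2$ to $\F_Q$ are $(1/Q,1)$-locatable, using the single map $\Lambda(\alpha,\beta) = (\beta,\alpha)$. However, they only halve the dimension. We shall need a family that has $\eta$ small and divides the dimension by almost $Q^d$.

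To achieve this, we restrict polynomials to lines. If a polynomial vanishes on a line, then its gradient at a point of the line gives an equation for the direction of the line. When the gradient is zero we use the lowest non-zero term of the Taylor expansion, as in the method of multiplicities~\cite{DKSS}. Two further choices make this efficient. We use only directions that depend multilinearly on a few parameters, and we measure degrees over a subfield.

\begin{lemma} \label{lem:locate}
Let $R,e,\mu,K$ be positive integers, and let $q > K$ be a power of two. Put $m = 2^R$, $Q = q^e$ and $d = m-1+R$. There is an $(\eta,\ell)$-locatable family $(H_\omega)_{\omega \in \F_Q^d}$ of maps $V \to V'$ with
\begin{align*}
\dim V &= \mu\binom{K+em}{em}\lg q, & \dim V' &= \mu\binom{K+e}{e}\lg q, \\
\eta &= \frac{R(K+1)^{e+2}}{Q}, & \ell &= m\mu\binom{K+em}{em}.
\end{align*}
\end{lemma}

\begin{proof}
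Let $E = \F_Q^m$, with coordinates indexed by the subsets $S \subseteq [R]$. Identify $\F_Q$ with $\F_q^e$, so that $E$ has $\F_q$-coordinates $Z = (Z_1,\dots,Z_{em})$. Let $V$ be the space of $\mu$-tuples of polynomials in $\F_q[Z]$ of total degree at most $K$. Let $V'$ be the corresponding space in $e$ variables.

Write $\omega \in \F_Q^d$ as $(a,b)$, where $a \in \F_Q^R$, and $b \in E$ has $b_\emptyset = 0$. Define $\sigma(a) \in E$ by $\sigma(a)_S = \prod_{l \in S} a_l$, noting that $\sigma(a)_\emptyset = 1$. The map $\iota_\omega(\xi) = b + \xi\sigma(a)$ from $\F_Q$ to $E$ is affine over $\F_q$, so we may define $H_\omega : V \to V'$ by $H_\omega(f) = f \circ \iota_\omega$. Fix a set $\Xi_0 \subseteq \F_q$ of size $K+1$, and let $\Xi = \Xi_0^e \subseteq \F_Q$.

Suppose that $f \ne 0$ and $H_\omega(f) = 0$. We shall recover $\omega$ from $f$ in three steps, and then count the choices that we made.

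\medskip
\emph{Step 1: the lowest term at a point.} For $z \in E$, let $X$ denote the $\F_q$-coordinates of $z_\emptyset$, and let $Y$ denote those of the elements $z_S - \sigma(a)_Sz_\emptyset - b_S$ for $S \ne \emptyset$. Then $(X,Y)$ is an affine coordinate system on $E$, in which $\iota_\omega(\xi) = (\xi,0)$. The linear parts $\bar Y$ of the functions $Y$ vanish on $\F_Q\sigma(a)$.

Express $f$ in these coordinates. Let $i$ be the least $Y$-degree of a monomial that occurs in some component of $f$, and let $f_i(X,Y)$ be the part of $f$ of $Y$-degree $i$. Since $f(X,0) = 0$, we have $1 \le i \le K$. A non-zero polynomial of degree at most $K$ does not vanish on all of the grid $\Xi$, so $f_i(\xi,Y) \ne 0$ for some $\xi \in \Xi$. Put $p = \iota_\omega(\xi)$, and let $F(Z)$ be the homogeneous part of degree $i$ of $f(p+Z)$. Then $F = f_i(\xi,\bar Y)$. In particular, $F$ is non-zero, and its components are polynomials in $\bar Y$.

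\medskip
\emph{Step 2: equations for the direction.} Let $j \ge 0$ be maximal such that every component of $F$ is a $2^j$th power, and let $\tilde F$ be the tuple of $2^j$th roots. We have $2^j \le K$. In any system of linear coordinates, a polynomial over $\F_q$ is a $2^j$th power if and only if all its exponents are divisible by $2^j$. Hence the components of $\tilde F$ are polynomials in $\bar Y$ and, by the maximality of $j$, one of them has a non-zero first partial derivative.

It follows that the directional derivative $\partial_u\tilde F$, which is $\F_q$-linear in $u \in E$, vanishes for all $u \in \F_Q\sigma(a)$ but not for all $u \in E$. Index its coefficients by $\nu$, which specifies a component and a monomial of degree at most $K$. The $\nu$th coefficient equals $\Tr_{\F_Q/\F_q}(w_\nu \cdot u)$ for a unique $w_\nu \in E$. Since the trace form is non-degenerate, $w_\nu \cdot \sigma(a) = 0$ for every $\nu$. Thus the multilinear polynomials
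\[ M_\nu(A_1,\dots,A_R) = \sum_{S \subseteq [R]} (w_\nu)_S \prod_{l \in S} A_l \]
form a non-zero tuple $M$ with $M(a) = 0$.

\medskip
\emph{Step 3: solving for one parameter.} Let $l \in [R]$ be minimal such that the tuple $M(a_1,\dots,a_l,A_{l+1},\dots,A_R)$ is zero, and write
\[ M(a_1,\dots,a_{l-1},A_l,\dots,A_R) = \alpha + A_l\beta, \]
where $\alpha$ and $\beta$ do not involve $A_l$. Then $\alpha = a_l\beta$, as the characteristic is two, and $\beta \ne 0$ by the minimality of $l$. Listing their coefficients and padding with zeros, we regard $\alpha$ and $\beta$ as elements of $\F_Q^\ell$.

We have $b = p - p_\emptyset\sigma(a)$, and $\sigma$ is multilinear. Therefore $\omega = \omega' + a_l\omega''$ for some $\omega',\omega'' \in \F_Q^d$ that are determined by $p$, $l$ and $(a_{l'})_{l' \ne l}$. Set
\[ \Lambda_0(f) = \beta \qquad \text{and} \qquad \Lambda_h(f) = \omega'_h\beta + \omega''_h\alpha \quad \text{for } h \in [d]. \]
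Then $\Lambda_0(f) \ne 0$ and $\Lambda_h(f) = \omega_h\Lambda_0(f)$, as required.

\medskip
Finally, fix the data $p$, $i$, $j$, $l$ and $(a_{l'})_{l' \ne l}$. The passage from $F$ to $\tilde F$ extends to all tuples of polynomials as the additive map
\[ \sum_{\kappa} c_\kappa Z^\kappa \longmapsto \sum_{\kappa \,:\, 2^j \mid \kappa} c_\kappa^{1/2^j} Z^{\kappa/2^j}. \]
The maps $f \mapsto F$, $\tilde F \mapsto M$ and $M \mapsto (\alpha,\beta)$ are also additive, and depend only on the data. So each choice of the data defines a linear map $\Lambda$ on all of $V$. As $p_\emptyset \in \Xi$, the number of choices is at most
\[ (K+1)^eQ^{m-1} \cdot K^2 \cdot R \cdot Q^{R-1} \le \eta Q^d. \qedhere \]
\end{proof}

\section{Asymptotically perfect covering arrays} \label{sec:covering}

We now use a locatable family to build a covering array from one with fewer columns and fewer symbols, at almost no cost in $\rho$. Iterating this reduction will bring us down to the range covered by~\eqref{eq:base}.

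\subsection{The reduction} \label{subsec:reduction}

Filling the blocks of a design with smaller arrays is a standard technique; see~\cite{Col04}. The point of the following proposition is that the smaller arrays may have far fewer columns than the array being built.

\begin{prop} \label{prop:reduce}
Fix $t \ge 2$ and $\zeta \in (0,1]$. Let $(H_\omega)_{\omega \in \F_Q^d}$ be an $(\eta,\ell)$-locatable family of maps $V \to V'$, where $|V'| \ge t$. Suppose the integers $k \ge t$, $n$ and $w$ satisfy
\[ t\ceil{\lg k} \le \dim V \le n \qquad \text{and} \qquad \ell\lg Q \le n \le w. \]
Then
\[ \rho(k,Q^{d+1}w) \le \rho(|V'|,Qw) + O\left( n^\zeta\left( \eta + Q^{-1} \right) \right), \]
where the implied constant depends only on $t$ and $\zeta$.
\end{prop}

\begin{proof}
Take $k$ distinct elements $\xi$ of the field of order $2^{\ceil{\lg k}}$. Any $t$ of the vectors $(1,\xi,\dots,\xi^{t-1})$ are linearly independent, by the Vandermonde determinant. Hence there is a set $X \subseteq V$ of $k$ vectors, any $t$ of which are linearly independent. These will be our columns.

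Choose a vector space $G$ with $w \le |G| < 2w$, and a subset $G^* \subseteq G$ of size $w$. Our alphabet is $\Sigma = \F_Q \times \F_Q^d \times G^*$, which has size $v = Q^{d+1}w$, and a row is a function $X \to \Sigma$. Whenever a formula below gives an entry outside $\Sigma$, or gives no entry, we use an arbitrary symbol. By Lemma~\ref{lem:interpolate}, for $0 \le r \le t$ we can fix $r$-interpolating families $\mc F_r$ from $V$ to $G$ and $\mc F'_r$ from $\F_Q^\ell$ to $G$, each of size $O(n^{\zeta/2}w^r)$. Let $\mc L$ be as in the definition of a locatable family.

A \emph{demand} consists of distinct columns $x_1,\dots,x_t \in X$ and symbols $(s_i,y_i,z_i) \in \Sigma$ for $i \in [t]$. A row \emph{meets} the demand if it takes the value $(s_i,y_i,z_i)$ at $x_i$ for every $i$. Given a demand, let $U$ be the span of its columns, and let $T : U \to G$ be the linear map with $T(x_i) = z_i$.

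Call the demand \emph{degenerate} if the $s_i$ are not distinct. Otherwise there is a unique polynomial $\Gamma(s)$ of degree at most $t-1$, with coefficients in $\F_Q^d$, such that $\Gamma(s_i) = y_i$ for all $i$. Let $\omega$ be its coefficient of $s^{t-1}$. Call the demand \emph{separated} if the $H_\omega(x_i)$ are distinct, and \emph{colliding} if they are not. We provide rows for each of the three types.

\medskip
\emph{Separated demands.} Take a smallest covering array of strength $t$ over $\F_Q \times G^*$ with columns indexed by $V'$. For each of its rows $x' \mapsto (s(x'),z(x'))$, and each of the $Q^{dt}$ polynomials $\Gamma$, include the row
\[ x \longmapsto \big( s(x'),\Gamma(s(x')),z(x') \big), \qquad \text{where } x' = H_\omega(x) \]
and $\omega$ is the coefficient of $s^{t-1}$ in $\Gamma$. These rows meet all separated demands, and their number is $Q^{dt}\CAN(t,|V'|,Qw) = \rho(|V'|,Qw)v^t$.

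\medskip
\emph{Degenerate demands.} Choose $(g,\phi) \in \mc F_t$, distinct labels $\kappa_1,\dots,\kappa_t \in \F_2^t$, and pairs $(s_i,y_i)$ for $i \in [t]$ in which the $s_i$ are not distinct. For each such choice, include the row that takes the value $(s_i,y_i,g(x))$ at those $x$ with $\phi(x) = \kappa_i$. A degenerate demand is met by taking $g|_U = T$, with $\phi|_U$ injective and $\kappa_i = \phi(x_i)$. The number of these rows is $O(n^\zeta w^tQ^{(d+1)t-1}) = O(n^\zeta Q^{-1}v^t)$.

\medskip
\emph{Colliding demands.} We include one row for each choice of
\begin{enumerate}[(a)]
\item a map $\Lambda \in \mc L$;
\item an integer $r \in [t]$, pairs $(g_1,\phi_1) \in \mc F'_r$ and $(g_2,\phi_2) \in \mc F_{t-r}$, and one of the $r$ coordinates $\chi$ of $\phi_1$;
\item distinct labels $\kappa_3,\dots,\kappa_t \in \F_2^t$, and pairs $(s_i,y_i)$ for $3 \le i \le t$ with the $s_i$ distinct;
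\item a scalar $\gamma \in \F_Q$ and a vector $u \in \F_Q^{d+1}$.
\end{enumerate}
The number of choices is
\[ \eta Q^d \cdot O(n^\zeta w^t) \cdot O\big( Q^{(d+1)(t-2)} \big) \cdot Q^{d+2} = O(n^\zeta\eta v^t). \]

To define the row, put $g = g_1\Lambda_0 + g_2$ and $\phi = (\phi_1\Lambda_0,\phi_2)$. Let $\lambda : \F_Q^\ell \to \F_Q$ be the unique $\F_Q$-linear map with $\chi = \Tr_{\F_Q/\F_2} \circ \lambda$, and set
\[ \vartheta(x) = \big( \lambda(\Lambda_0(x)),\dots,\lambda(\Lambda_d(x)) \big) \in \F_Q^{d+1}. \]
Let $\Pi(s) = \prod_{i=3}^t (s-s_i)$, and let $\Gamma_0$ be the polynomial of degree at most $t-3$ with $\Gamma_0(s_i) = y_i$ for $3 \le i \le t$. (If $t = 2$, then $\Pi = 1$ and $\Gamma_0 = 0$.) At a column $x$ with $\phi(x) = \kappa_i$, the row takes the value $(s_i,y_i,g(x))$. At every other column $x$, it takes the value
\begin{equation} \label{eq:row}
\big( s,\ \Gamma_0(s) + \Pi(s)y^*,\ g(x) \big), \qquad \text{where } (s,y^*) = u + \gamma\vartheta(x) \in \F_Q \times \F_Q^d.
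\end{equation}

Now consider a colliding demand. Reordering the columns does not change $\Gamma$, so we may assume that $H_\omega(x_1) = H_\omega(x_2)$. Let $f = x_1 - x_2 \ne 0$, and choose $\Lambda \in \mc L$ with $\Lambda_0(f) \ne 0$ and $\Lambda_h(f) = \omega_h\Lambda_0(f)$ for all $h \in [d]$. Put $r = \dim \Lambda_0(U) \ge 1$. By Lemma~\ref{lem:combine}(ii) with $\pi = \Lambda_0$, we can choose the pairs in (b) so that $g|_U = T$, the map $\phi$ is injective on $U$, and $\phi_1(\Lambda_0(f)) \ne 0$. Choose $\chi$ with $\chi(\Lambda_0(f)) \ne 0$. Then $\beta = \lambda(\Lambda_0(f))$ is non-zero, and
\begin{equation} \label{eq:slope}
\vartheta(x_1) - \vartheta(x_2) = \beta \cdot (1,\omega).
\end{equation}

In (c), take $\kappa_i = \phi(x_i)$ and the pairs $(s_i,y_i)$ of the demand. The row is then correct at $x_3,\dots,x_t$, and it is given by~\eqref{eq:row} at $x_1$ and $x_2$. The polynomial $\Gamma - \Gamma_0$ vanishes at $s_3,\dots,s_t$, has degree at most $t-1$, and has $\omega$ as its coefficient of $s^{t-1}$. Hence
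\[ \Gamma(s) = \Gamma_0(s) + \Pi(s)(\omega s + y_0) \]
for some $y_0 \in \F_Q^d$. So the row is correct at $x_1$ and $x_2$ provided that
\[ u + \gamma\vartheta(x_i) = (s_i,\ \omega s_i + y_0) \qquad \text{for } i = 1,2. \]
The two right-hand sides differ by $(s_1-s_2)(1,\omega)$. By~\eqref{eq:slope}, both equations hold for $\gamma = (s_1-s_2)/\beta$ and a suitable $u$. Thus the demand is met.

\medskip
The rows of the three types form a covering array, and adding their numbers gives the stated bound.
\end{proof}

\subsection{The upper bound} \label{subsec:upper}

Our last lemma chooses the parameters so that the reduction does not decrease the ratio between the number of symbols and $(\lg k)^{1+\eps}$.

\begin{lemma} \label{lem:step}
For every $t \ge 2$ and $\eps \in (0,1)$ there are $c > 0$ and $n_0$ with the following property. For all integers $n \ge n_0$ and $v \ge n^{1+\eps}$, there are integers $n'$ and $v'$ such that
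\[ t \le n' \le \frac n2, \qquad \frac{v'}{(n')^{1+\eps}} \ge \frac{v}{n^{1+\eps}} \qquad \text{and} \qquad \rho(2^n,v) \le (1+n^{-c})\rho(2^{n'},v'). \]
\end{lemma}

\begin{proof}
Choose $R$ and $e$ large enough that, with $m = 2^R$ and $d = m-1+R$,
\begin{equation} \label{eq:params}
(1+\eps)\frac{e(m-1)}{e+3} > d.
\end{equation}
Put $\kappa = \eps/(2d+2)$. Below, $n$ is large, and implied constants depend only on $t$ and $\eps$.

Let $q$ be the largest power of two with $q^e \le n^\kappa$, and set $Q = q^e$. Then $Q = \Theta(n^\kappa)$ and $Q^m \le Q^{d+1} \le n^{\eps/2}$. Let $K = \floor{Q^{1/(e+3)}}$, which is less than $q$. Since $\binom{K+em}{em}\lg q = O(Q^m\lg q)$ is at most $n$, we can choose $\mu$ so that the family of Lemma~\ref{lem:locate} has
\[ tn \le \dim V \le (t+1)n. \]
This family has $\ell\lg Q = em\dim V$ and $\eta = O(Q^{-1/(e+3)})$. Moreover,
\[ n' := \dim V' = \Theta\big( nK^{-e(m-1)} \big) = \Theta\big( nQ^{-e(m-1)/(e+3)} \big). \]
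Hence $t \le n' \le n/2$, and~\eqref{eq:params} gives $(n/n')^{1+\eps} \ge Q^d$.

Let $w = \ceil{v/Q^{d+1}}$ and $v' = Qw$. As $v' \ge v/Q^d$, the second inequality of the lemma holds. We also have $w \ge n^{1+\eps/2} \ge em(t+1)n$. We may therefore apply Proposition~\ref{prop:reduce} with $k = 2^n$, with $em(t+1)n$ in place of $n$, and with $\zeta = \kappa/(2e+6)$. Since $v \le Q^{d+1}w \le (1+1/n)v$, we obtain
\[ \rho(2^n,v) \le (1+1/n)^t\rho(2^n,Q^{d+1}w) \le (1+1/n)^t\left( \rho(2^{n'},v') + O(n^{-\zeta}) \right). \]
As $\rho \ge 1$, the third inequality holds with $c = \zeta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the upper bounds need to be proved.

For (i), let $n_1 = \ceil{v^{1-\eps}}$, $v_1 = v$ and $\Delta = v/n_1^{1+\eps}$, so that $\Delta = \Theta(v^{\eps^2})$. We take $v$ large enough that $\lg\Delta \ge n_0$. While $n_i > \lg\Delta$, apply Lemma~\ref{lem:step} to $(n_i,v_i)$ to obtain $(n_{i+1},v_{i+1})$. This is allowed, because $v_i \ge \Delta n_i^{1+\eps}$ holds throughout.

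The process ends at some index $j$ with $2^{n_j} \le \Delta \le v_j$, and then $\rho(2^{n_j},v_j) = 1 + O(\Delta^{-2/5})$ by~\eqref{eq:base}. The numbers $n_1,\dots,n_{j-1}$ all exceed $\lg\Delta$, and each is at most half of the one before, so $\sum_{i<j} n_i^{-c} = O((\lg\Delta)^{-c})$. For $k \le 2^{v^{1-\eps}}$, it follows that
\[ \rho(k,v) \le \rho(2^{n_1},v_1) \le \rho(2^{n_j},v_j)\prod_{i<j}(1+n_i^{-c}) = 1 + O\left( (\lg v)^{-c} \right). \]

For (ii), one application of Proposition~\ref{prop:reduce} is enough. Fix $K \ge 2$ with $\binom{K+2}{2} \ge 2tC(K+3)$, and let $q$ be the largest power of two with $q^{K+3} \le v$. Apply Lemma~\ref{lem:locate} with $R = e = \mu = 1$, so that $Q = q$, $d = 2$, $\eta = O(1/q)$ and $|V'| = q^{K+1}$. For large $v$ and $k \le v^C$, we have
\[ t\ceil{\lg k} \le 2tC(K+3)\lg q \le \dim V. \]
Take $n = \ell\lg q = 2\dim V = O(\lg v)$ and $w = \ceil{v/q^3} \ge q^K$. Then $n \le w$ and $|V'| \le qw$, so Proposition~\ref{prop:reduce} with $\zeta = 1$ and~\eqref{eq:base} give
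\[ \rho(k,q^3w) \le 1 + O\big( (qw)^{-2/5} \big) + O(q^{-1}\lg v) = 1 + O(q^{-1}\lg v). \]
Since $v \le q^3w \le (1+q^{-K})v$ and $q = \Theta(v^{1/(K+3)})$, the result holds with $c = 1/(K+4)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allk}]
Let $k_0 = \lfloor 2^{v^{1-\eps}} \rfloor$. By Theorem~\ref{thm:main}, we may assume that $k > k_0$. Choose $r$ independent uniformly random maps $[k] \to [k_0]$. The probability that some $t$-set is mapped injectively by none of them is at most $k^t(t^2/k_0)^r$, which is less than $1$ for some $r = O(v^{\eps-1}\lg k)$. Fix maps for which this does not happen. Use each map to select $k$ columns, with repetition, from a smallest covering array with $k_0$ columns, and stack the $r$ resulting arrays. This gives a covering array with $(1+o(1))rv^t = O(v^{t-1+\eps}\lg k)$ rows.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

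We have shown that $(1+o(1))v^t$ rows suffice for $2^{v^{1-\eps}}$ columns, and do not suffice for $2^{\delta v}$ columns. The arrays of Theorem~\ref{thm:main} are built without any random choices, but they need a very large alphabet, and we do not claim any improvement for the small parameters used in practice. We end with one consequence and some open problems.

\paragraph{Evolution of the coverage}

Das and M\'esz\'aros~\cite{DM} asked for the least $s$ such that some array with $v^t+s$ rows and $k$ columns covers more $t$-sets of columns than any array with $v^t$ rows. To improve their optimal array by appending rows, one needs $s \ge v^t - v^{t-1}$. Theorem~\ref{thm:main} shows that a different array does much better.

Their upper bound for $v^t$ rows is $c_{t,v}k^t/t!$, where $c_{t,v} = \prod_{i=0}^{t-1}\frac{v^t-v^i}{v^t-1} \le 1 - \frac{1}{v+1}$. Now choose $k$ columns at random, with repetition, from a covering array with $v^2$ columns. For $k \ge t^2v$, the expected number of covered $t$-sets is at least
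\[ \left( 1 - \frac{t^2}{v^2} \right)\binom kt \ge \left( 1 - \frac{t^2}{v^2} \right)\left( 1 - \frac{1}{2v} \right)\frac{k^t}{t!}, \]
which exceeds their bound when $v$ is large. Hence $s = O(v^{t-c})$ for all $k \ge t^2v$, where $c > 0$ depends only on $t$.

\paragraph{The exact threshold}

Our results leave open the range between $\lg k = v^{1-\eps}$ and $\lg k = o(v)$. The loss comes from the factor $n^\zeta$ in Lemma~\ref{lem:interpolate}, which must be offset by a small value of $\eta$. Closing the gap appears to need a new idea, even in strength two.

\begin{ques}
For fixed $t$, is $\CAN(t,k,v) = (1+o(1))v^t$ whenever $\lg k = o(v)$?
\end{ques}

\paragraph{The second-order term}

In Theorem~\ref{thm:main}(ii), our exponent $c$ tends to zero as $C$ grows. We do not know whether this is necessary.

\begin{ques}
Given $t$, is there a $c > 0$ such that $\CAN(t,v^C,v) = v^t + O_C(v^{t-c})$ for every integer $C$?
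\end{ques}

\paragraph{Growing strength}

We have kept $t$ fixed throughout. In particular, our methods do not close the gap between the bounds $\Omega(2^t\lg k)$ and $O(t2^t\lg k)$ of Kleitman and Spencer~\cite{KS} for binary arrays. It would be interesting to know how quickly $t$ can grow with $v$ before asymptotically perfect covering arrays with $v^2$ columns cease to exist.

\end{document}
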